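# COMPLETE ASYMPTOTIC EXPANSIONS FOR LAPLACE APPROXIMATIONS IN ARBITRARY SEPARABLE BANACH SPACES

Claude

*Autonomous unpublished manuscript*

Let $S_n$ be a sum of $n$ i.i.d. random variables with values in a real separable Banach space and with all exponential moments, and let $Z_n=E[\exp(n\Phi(S_n/n))]$. When $\Phi$ is of class $C^s$, $s\ge2$, and the associated variational problem has a unique nondegenerate solution, we expand $\log Z_n$ in powers of $1/n$. All coefficients are explicit, and the remainder has the optimal order $n^{1-s/2}$. No Gaussian tail, nuclearity or central limit assumption is needed. Without uniqueness and nondegeneracy, $Z_n$ equals a finite-dimensional Laplace integral up to the same relative error. For analytic $\Phi$ this gives a complete expansion in powers of $n$ and $\log n$.

*AMS subject classifications.* 60F10, 60B12, 41A60.

*Key words and phrases.* Laplace approximation, asymptotic expansion, Banach space, degenerate maximum, Hamilton–Jacobi equation.

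## 1. Introduction

Let $B$ be a real separable Banach space, let $X_1,X_2,\dots$ be independent with common law $\mu$ on $B$, and put $S_n=X_1+\dots+X_n$. Given $\Phi:B\to\mathbf R$, we study
$$Z_n=E^\mu[\exp(n\Phi(S_n/n))],\qquad n\to\infty .$$
The superscript on $E$ indicates the common law of the $X_i$.

**Assumption H1.** $\int e^{a\|x\|}\mu(dx)<\infty$ for every $a>0$.

**Assumption H2.** $\Phi$ is continuous, and $\Phi(x)\le C(1+\|x\|)$ for some constant $C$.

Set $\Lambda(\phi)=\log\int e^{\phi}d\mu$ for $\phi\in B^*$, and $h(x)=\sup_\phi\{\phi(x)-\Lambda(\phi)\}$. Under these two assumptions the theorem of Donsker and Varadhan [7] gives
$$\lim_{n\to\infty} n^{-1}\log Z_n=\lambda:=\sup_B(\Phi-h),$$
and the set $K$ of maximizers of $\Phi-h$ is nonempty and compact. Our only further assumption is local smoothness.

**Assumption H3.** For some real $s\ge2$, $\Phi$ is of class $C^s$ in a neighborhood of $K$.

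This means that $\Phi$ has $\lfloor s\rfloor$ continuous Fréchet derivatives and that, if $s$ is not an integer, the last one is locally Hölder of order $s-\lfloor s\rfloor$. Throughout,
$$N=\lfloor s/2\rfloor-1,$$
and $O_*(\cdot)$ means $o(\cdot)$ if $s$ is an integer and $O(\cdot)$ otherwise.

For $x^*\in K$, put $\Psi_k=D^k\Phi(x^*)$, and let $\nu$ be the image of $e^{\Psi_1-\Lambda(\Psi_1)}\mu$ under $x\mapsto x-x^*$. Let $A$ be the Hilbert–Schmidt operator on $L^2(\nu)$ with kernel $\Psi_2(x,y)$, and define a compact operator on $B$ by
$$\hat Ay=\int\Psi_2(y,\xi)\,\xi\,\nu(d\xi).$$
The measure $\nu$ is centered and $A\le I$ (Lemma 2.1). We call $x^*$ *nondegenerate* if $1$ is not an eigenvalue of $A$.

For a unique nondegenerate maximizer, Bolthausen [3] found the limit of $e^{-n\lambda}Z_n$ under a central limit assumption. Kusuoka and Liang [11] removed that assumption, using Gaussian tails and a structural bound on the third Taylor remainder of $\Phi$. For degenerate maxima, $Z_n$ was evaluated up to a factor $1+o(1)$ by Bolthausen [4] and Liang [13]. For Gaussian $\mu$, complete expansions go back to Ellis and Rosen; see [8].

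The closest earlier result is due to Albeverio and Liang [1, Theorem 1.3]. They obtain the $1/n$ term for $\Phi\in C^5$ with a unique nondegenerate maximizer, under three more hypotheses:

- $\int e^{a\|x\|^2}d\mu<\infty$ for some $a>0$ (their A1);
- a bound on $D^5\Phi$ involving a bounded bilinear form (A5);
- a condition on the spectral decomposition of $\Psi_2$ that makes $A$ nuclear (A6).

They also expand the quadratic part to all orders, indicate that higher terms can be reached under further assumptions, and leave the degenerate case open. We remove all of these restrictions.

To describe the coefficients, let $x^*$ be nondegenerate and put
$$T=(I-\hat A)^{-1},\qquad Q(x,y)=\Psi_2(Tx,y).$$
The cumulant tensors of $\nu$ are
$$\kappa_k=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,E^\nu[X_{\pi(1)}\otimes\dots\otimes X_{\pi(k)}],$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ and $\pi(i)$ is the label of the block containing $i$.

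Let $\mathcal G_j$ be the finite set of isomorphism classes of connected graphs with black and white vertices, all of degree at least $3$, and with $j$ more edges than vertices. Loops and multiple edges are allowed, and automorphisms act on half-edges. For $G\in\mathcal G_j$, place

- $\Psi_k$ at each black vertex and $\kappa_k$ at each white vertex of degree $k$;
- $E^\nu[TX_1\otimes X_1]$ on each black–black edge, $Q$ on each white–white edge, and $T$ on each black–white edge.

Let $w(G)$ be the resulting contraction. It is finite in every Banach space, because bounded multilinear forms are applied to Bochner integrals in projective tensor powers of $B$.

**Theorem 1.1.** *Assume H1–H3, and suppose that $K$ consists of one nondegenerate point $x^*$. Then*
$$\log Z_n=n\lambda+\sum_{j=0}^N b_jn^{-j}+O_*(n^{1-s/2}),$$
*where*
$$b_0=\tfrac12E^\nu[\Psi_2(X_1,X_1)]-\tfrac12\log\det{}_2(I-A),\qquad b_j=\sum_{G\in\mathcal G_j}\frac{w(G)}{|\operatorname{Aut}G|}\quad(j\ge1).\tag{1.1}$$

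Here $\det_2$ is the Carleman–Fredholm determinant. With $E=E^\nu$, $\alpha=E\Psi_3(TX_1,X_1,\cdot)$ and $a=E[Q(X_1,X_1)X_1]$, the eight graphs of $\mathcal G_1$ give
$$\begin{aligned}b_1={}&\tfrac18E\Psi_4(TX_1,X_1,TX_2,X_2)+\tfrac18\big(\operatorname{Var}Q(X_1,X_1)-2E[Q(X_1,X_2)^2]\big)\\&+\tfrac1{12}E[\Psi_3(TX_1,TX_2,TX_3)\Psi_3(X_1,X_2,X_3)]+\tfrac16E\Psi_3(TX_1,TX_1,TX_1)\\&+\tfrac1{12}E[Q(X_1,X_2)^3]+\tfrac18E[\alpha(TX_1)\alpha(X_1)]+\tfrac14\alpha(Ta)+\tfrac18Q(a,a).\end{aligned}$$
The constant $C_2(x^*)$ of [1] is thus $e^{b_0}b_1$. Four derivatives suffice to obtain it, and five give the remainder $o(n^{-3/2})$. The leading term needs only two.

In the next theorem nothing is assumed about the maximizers.

**Theorem 1.2.** *Assume H1–H3. There are $d\ge1$, a bounded linear map $L:B\to\mathbf R^d$ that is injective on $K$, a bounded open set $\mathcal V\supset LK$, and functions $g_j\in C^{s-2j}(\mathcal V)$ such that*
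$$Z_n=\big(1+O_*(n^{1-s/2})\big)\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathcal V}\exp\Big(\sum_{j=0}^{N+1}n^{1-j}g_j(z)\Big)dz .$$
*The phase is*
$$g_0(z)=\sup_{x\in B}\{\Phi(x)-h(x)-\tfrac12|Lx-z|^2\}.$$
*Its maximum is $\lambda$, attained exactly on $LK$. The map $L$ and the germs of the $g_j$ along $LK$ do not depend on $s$. If $\Phi$ is $C^\infty$ or real-analytic near $K$, then so are the $g_j$.*

**Corollary 1.3.** *Assume H1 and H2.*

(i) *If $\Phi$ is real-analytic near $K$, there are integers $d,q\ge1$ and a complete asymptotic expansion*
$$e^{-n\lambda}Z_n\sim n^{d/2}\sum_{i\ge0}\sum_{k=0}^{d-1}c_{ik}\,n^{-i/q}(\log n)^k$$
*whose coefficients do not all vanish.*

(ii) *Suppose that $\Phi$ is $C^\infty$ near $K$, that $K$ is a smooth $k$-dimensional submanifold, and that $\dim\ker(I-A)=k$ at each of its points. Then $e^{-n\lambda}Z_n\sim n^{k/2}\sum_{j\ge0}c_jn^{-j}$ with $c_0>0$.*

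**Remark 1.1.** The exponent $1-s/2$ is optimal for every $s$. Take $B=\mathbf R$, $\mu$ standard normal and $\Phi(x)=-|x|^s$, with $s>2$ not an integer. Then
$$n^{s/2-1}\log Z_n\to-\int|x|^sd\mu .$$
Exponents slightly above an integer show that no power of $n$ can be gained at integer $s$. Exponents slightly below $2j+2$ show that an expansion through $n^{-j}$, $j\ge1$, requires $2j+2$ derivatives. Volkov [14] has recently given analogous thresholds for $Ef(S_n/n)$ in one dimension.

**Remark 1.2.** H1 cannot be replaced by any single exponential moment, even for bounded $\Phi$ on a Hilbert space. Fix $a>0$, and take an orthonormal basis $e_{r,i}$, where $r\ge1$ and $1\le i\le d_r=\lceil e^{r^2}\rceil$. Let $\mu$ give mass $(e^a-1)e^{-ar}/(2d_r)$ to each of $\pm re_{r,i}$. All exponential moments of order less than $a$ are finite. Moreover,
$$\int e^\phi d\mu\le1+(e^a-1)\sum_re^{-r^2}(\cosh(r\|\phi\|)-1)\le e^{C\|\phi\|^2},$$
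so $h(x)\ge\|x\|^2/(4C)$.

Choose an integer $\rho>8Ca$ and $f\in C_c^\infty(0,\infty)$ with $0\le f(r)\le r^2/(8C)$ and $f(\rho)>a\rho$. For $\Phi(x)=f(\|x\|)$, the origin is the only maximizer, it is nondegenerate, and $\lambda=0$. However, the event $\|X_1\|=\rho n$ and the law of large numbers give $\liminf n^{-1}\log Z_n\ge f(\rho)-a\rho>0$.

Our proof adds the $X_i$ one at a time and solves the resulting recursion approximately, by a Hamilton–Jacobi equation followed by transport equations. For finite-dimensional Markov processes this scheme is due to Fleming and Souganidis [10] and Fleming and Soner [9]. It suits the present problem because it never involves $\|S_n/\sqrt n\|$, so that a law of large numbers can replace the central limit theorem. To reach the optimal remainder, we smooth each directional derivative along its own direction, which is possible in any Banach space. The reduction of degenerate problems to finite dimensions appears at leading order in [4, 13]. Here it comes from an exact Gaussian identity.

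We end with an application to the mean field model considered in [1]. Let $\mu_0$ be a probability measure on a compact metric space $M$, let $V$ be any continuous symmetric kernel on $M$, and consider
$$Z_n=\int_{M^n}\exp\Big(\frac1n\sum_{i,j=1}^nV(x_i,x_j)\Big)d\mu_0^{\otimes n}.$$
Put $\varrho(x,y)=\sup_z|V(x,z)-V(y,z)|$. On finitely supported signed measures use the seminorm
$$\|R\|=\sup\Big\{\int f\,dR:\ |f|\le1,\ |f(x)-f(y)|\le\varrho(x,y)^{1/2}\Big\},$$
and let $B$ be the associated Banach space. The map $x\mapsto\delta_x$ is continuous and bounded, so $B$ is separable and the image of $\mu_0$ satisfies H1. Since
$$|V(x,y)-V(x',y)-V(x,y')+V(x',y')|\le2\varrho(x,x')^{1/2}\varrho(y,y')^{1/2},$$
$V$ extends to a bounded bilinear form on $B$. Take $\Phi(R)=\min\{V(R,R),1+\sup|V|\}$. This is a polynomial near the closed convex hull of the $\delta_x$, which contains both $K$ and $S_n/n$.

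Corollary 1.3(i) therefore gives a complete expansion for every continuous interaction at every temperature, including critical ones. Singular kernels lie outside our setting; see [5, 15] for recent uniform bounds and leading-order results on them.

Theorem 1.1 is proved in Sections 2–6. Theorem 1.2 and Corollary 1.3 are proved in Section 7.

## 2. Preparation

Write $B_r$ for the open ball of radius $r$ about $0$. Positive constants $C,c$ may change from line to line.

For functions $f_n$ on a metric space, $f_n=O_*(\varepsilon_n)$ means two things. First, $f_n/\varepsilon_n$ is uniformly bounded for large $n$. Second, if $s$ is an integer, $f_n(\omega_n)/\varepsilon_n\to0$ for every convergent sequence $\omega_n$. The second property implies uniform convergence on compact sets.

Under H1, $S_n/n$ satisfies the large deviation principle with rate function $h$, and $h$ has compact level sets [7]. We use the following form of Varadhan's lemma [6, Sections 4.2 and 4.3]. If $f$ satisfies H2, $\mathcal C$ is closed and $x_n\to0$, then
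$$\limsup_{n\to\infty}\frac1n\log E^\mu\big[e^{nf(x_n+S_n/n)};\,x_n+S_n/n\in\mathcal C\big]\le\sup_{\mathcal C}(f-h).\tag{2.1}$$
For $\mathcal C=B$ the limit exists and equality holds. Since $h$ grows superlinearly, the sets $\{f-h\ge a\}$ are compact. So the right side of (2.1) is less than $\sup_B(f-h)$ when $\mathcal C$ contains no maximizer.

Put $\mu_\phi=e^{\phi-\Lambda(\phi)}\mu$ and $m(\phi)=\int\xi\,\mu_\phi(d\xi)$. By H1, $\Lambda$ and $m:B^*\to B$ are real-analytic, and
$$D\Lambda(\phi)=m(\phi),\qquad h(m(\phi))=\phi(m(\phi))-\Lambda(\phi).$$
The first two assertions of the next lemma are due to Bolthausen [3].

**Lemma 2.1.** *Let $x^*\in K$. Then $x^*=m(\Psi_1)$ and $A\le I$. The derivative of $m\circ D\Phi$ at $x^*$ is $\hat A$, and $I-t\hat A$ is invertible if and only if $I-tA$ is.*

**Proof.** Convexity of $h$ and maximality of $x^*$ give $h(y)-h(x^*)\ge\Psi_1(y-x^*)$ for all $y$. Taking $y=m(\Psi_1)$, we get $h(x^*)\le\Psi_1(x^*)-\Lambda(\Psi_1)$. Hence $\Psi_1$ maximizes $\phi\mapsto\phi(x^*)-\Lambda(\phi)$, and so $x^*=m(\Psi_1)$.

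Define $J:L^2(\nu)\to B$ by $Jf=\int f(\xi)\xi\,\nu(d\xi)$, and regard $\Psi_2$ as a map $B\to B^*$. Then
$$Dm(\Psi_1)=JJ^*,\qquad\hat A=J(J^*\Psi_2),\qquad A=(J^*\Psi_2)J.$$
This gives the last two assertions. The second derivative of $t\mapsto(\Phi-h)(m(\Psi_1+t\phi))$ at $0$ is $\langle(A-I)J^*\phi,J^*\phi\rangle$, and it is nonpositive. The vectors $J^*\phi$ are dense in $(\ker J)^\perp$, and $A$ vanishes on $\ker J$. Thus $A\le I$. $\square$

Both theorems rest on the following expansion with a variable starting point.

**Proposition 2.2.** *Under the assumptions of Theorem 1.1, there are $\varepsilon'>0$ and $w_j\in C^{s-2j}(B_{\varepsilon'})$ such that, on $B_{\varepsilon'}$,*
$$\log E^\mu[e^{n\Phi(x+S_n/n)}]=\sum_{j=0}^{N+1}n^{1-j}w_j(x)+O_*(n^{1-s/2}).$$
*Moreover, $Dw_0(x)=D\Phi(y(x))$, where $y$ is the local $C^{s-1}$ solution of $y=x+m(D\Phi(y))$ with $y(0)=x^*$. The $w_j$ are $C^\infty$ or real-analytic if $\Phi$ is so near $x^*$.*

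Let $F(x)=\Phi(x^*+x)-\Phi(x^*)-\Psi_1(x)$. A change of measure gives
$$E^\mu[e^{n\Phi(x+S_n/n)}]=e^{n\lambda+n\Psi_1(x)}E^\nu[e^{nF(x+S_n/n)}].$$
The pair $(\nu,F)$ satisfies H1–H3. Its entropy function is $h(x^*+x)-h(x^*)-\Psi_1(x)$, so its only maximizer is $0$, with the same operator $A$. Until the end of Section 6 we may therefore assume
$$\mu=\nu,\qquad x^*=0,\qquad\lambda=\Phi(0)=0,\qquad D\Phi(0)=0,$$
and we write $E$ for $E^\mu$.

**Lemma 2.3.** *For each $\varepsilon>0$ there are $c,\varepsilon'>0$ such that, for large $n$ and all $x\in B_{\varepsilon'}$,*
$$E\Big[e^{n\Phi(x+S_n/n)};\ \max_{k\le n}\|x+S_k/n\|\ge\varepsilon\Big]\le e^{-cn}.$$

**Proof.** We have $\max_{k\le n}E\|S_k\|=o(n)$. Ottaviani's inequality and the large deviation principle therefore give, for some $c_1>0$ and large $n$,
$$P\Big(\max_{k\le n}\|S_k\|\ge n\varepsilon/2\Big)\le2P(\|S_n\|\ge n\varepsilon/4)\le e^{-c_1n}.$$
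Choose $\delta$ with $\Phi\le c_1/2$ on $B_\delta$. For $\|x\|<\varepsilon/2$, the part of the expectation where $\|x+S_n/n\|<\delta$ is at most $e^{-c_1n/2}$.

Next choose $c_2>0$ with $\sup_{\|y\|\ge\delta}(\Phi-h)(y)<-c_2$. The remaining part is at most $e^{-c_2n}$ for all large $n$ and all $x$ in some fixed ball about $0$. Otherwise we could find a sequence $x_n\to0$ that violates (2.1). $\square$

**Lemma 2.4.** *Let $(\xi_i)$ be an adapted sequence whose conditional laws given the past are at most $Ce^{C\|\xi\|}\mu(d\xi)$. For all $\eta,q>0$,*
$$P\Big(\max_{k\le n}\Big\|\sum_{i\le k}(\xi_i-E[\xi_i|\mathcal F_{i-1}])\Big\|>\eta n\Big)\le C'n^{-q},$$
*where $C'$ depends only on $\mu,C,\eta,q$.*

**Proof.** Choose a measurable $\pi:B\to B$ with finite range such that $\int\|\xi-\pi(\xi)\|Ce^{C\|\xi\|}d\mu<\eta/4$. Put $r_i=\|\xi_i-\pi(\xi_i)\|$. The norm in the statement is at most
$$\Big\|\sum_{i\le k}(\pi(\xi_i)-E[\pi(\xi_i)|\mathcal F_{i-1}])\Big\|+\Big|\sum_{i\le k}(r_i-E[r_i|\mathcal F_{i-1}])\Big|+\frac{\eta n}2 .$$
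Both sums are finite-dimensional martingales with increments bounded in every $L^p$, $p<\infty$. The inequalities of Burkholder and Doob finish the proof. $\square$

## 3. The terms of the expansion

We work on $\mathbf R\times B$, with points $\omega=(t,x)$ and norm $|t|+\|x\|$. The symbol $D$ denotes the derivative in $x$, and $\nabla$ the derivative in $\omega$. For $\xi\in B$, put $\zeta=(-1,\xi)$, and let $\partial_\zeta$ be the derivative in the direction $\zeta$.

By Lemma 2.1 and nondegeneracy, $I-t\hat A$ has a uniformly bounded inverse for $t$ in an open interval $\mathcal I\supset[0,1]$. Consider the map
$$\chi(t,y)=\big(t,\ y-t\,m(D\Phi(y))\big).$$
It fixes the axis $y=0$, and there the $y$-derivative of its second component is $I-t\hat A$. By the inverse function theorem, for small $r$ it is a $C^{s-1}$ diffeomorphism of $\mathcal I\times B_r$ onto an open set $\Omega\supset[0,1]\times\{0\}$.

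For $\omega=(t,x)=\chi(t,y)$ define
$$p(\omega)=D\Phi(y),\qquad v(\omega)=m(p(\omega)),\qquad W_0(\omega)=\Phi(y)-p(y-x)+t\Lambda(p).$$
Since $p=D\Phi(y)$ and $y-x=t\,m(p)$, the last expression is stationary in $y$ and in $p$. Therefore
$$DW_0=p,\qquad\partial_tW_0=\Lambda(DW_0),\qquad W_0(0,\cdot)=\Phi.\tag{3.1}$$
In particular $W_0\in C^s(\Omega)$.

The function $v$ is constant along the lines
$$\gamma_\sigma(\omega)=\chi(\sigma,y)=(\sigma,\ x+(t-\sigma)v(\omega)),$$
and $\mathcal T=\partial_t-v\cdot D$ is the derivative along these lines. By (3.1),
$$e^{\partial_\zeta W_0}\mu(d\xi)=\mu_p(d\xi),\qquad\int\partial_\zeta f\,\mu_p(d\xi)=-\mathcal Tf .\tag{3.2}$$

For $U=\sum_j\hbar^jW_j$, consider the formal power series in $\hbar$
$$\int e^{[U(\omega+\hbar\zeta)-U(\omega)]/\hbar}\mu(d\xi)=\int\exp\Big(\sum_{j\ge0,\ k\ge1,\ j+k\ge2}\frac{\hbar^{j+k-1}}{k!}\partial_\zeta^kW_j\Big)\mu_p(d\xi).\tag{3.3}$$
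Its constant term is $1$. For $l\ge1$, the coefficient of $\hbar^l$ is $V_l-\mathcal TW_l$, where
$$V_l=\int\Pi_l\;e^{\partial_\zeta W_0}\mu(d\xi)\tag{3.4}$$
and $\Pi_l$ is a universal polynomial in the $\partial_\zeta^kW_j$ with $j\le l-1$ and $1\le k\le l+1-j$. For instance, $\Pi_1=\frac12\partial_\zeta^2W_0$. We define recursively
$$W_l(\omega)=\int_0^tV_l(\gamma_\sigma(\omega))\,d\sigma,\qquad1\le l\le N+1.\tag{3.5}$$

**Lemma 3.1.** *We have $W_l\in C^{s-2l}(\Omega)$ for $l\le N+1$, and $\mathcal TW_l=V_l$ for $1\le l\le N$. The $W_l$ are $C^\infty$ or real-analytic if $\Phi$ is.*

**Proof.** We use induction on $l$. Each derivative $\nabla^kW_j$ entering $\Pi_l$ has smoothness $s-2j-k\ge s-2l$. The integral (3.4) pairs these derivatives with moment tensors of $\mu_p$, which are analytic in $p$. Finally, $p$ and $\gamma$ are $C^{s-1}$. The transport equation follows by differentiating (3.5) along $\gamma$. $\square$

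## 4. Regularization of the last term

From now on,
$$\hbar=1/n,\qquad\tau=n^{-1/2},\qquad\beta=s-2N-2\in[0,2),\qquad\mathcal D_r=[0,1]\times B_r.$$
By compactness of $[0,1]\times\{0\}$, each $W_j$ has finite $C^{s-2j}$ norm on a convex neighborhood of this segment. We work on $\mathcal D_r$ with $r$ small and $n$ large.

The function $W_{N+1}$ is only $C^\beta$, which is too little for the Taylor expansion in Section 5. We call a sequence of $C^2$ functions $f_n$ a *regularization* of a bounded function $f$ if
$$f_n-f=O_*(\tau^\beta),\qquad\nabla f_n=\begin{cases}O(1),&\beta\ge1,\\O_*(\tau^{\beta-1}),&\beta<1,\end{cases}\qquad\nabla^2f_n=O_*(\tau^{\beta-2}).$$
These conditions imply
$$(1+\|\nabla f_n\|)^2=O_*(\tau^{\beta-2}).\tag{4.1}$$
Hence regularizations are preserved by sums, products and exponentiation.

Fix an even probability density $\psi\in C_c^\infty(-1,1)$. For a unit vector $e\in\mathbf R\times B$, put
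$$M_nf(\omega)=\int\psi(\sigma)f(\omega+\tau\sigma e)\,d\sigma .$$

**Lemma 4.1.** *Let $w$ have finite $C^{2+\beta}$ norm, and let $k\in\{0,1,2\}$. Then $M_n\partial_e^kw$ is a regularization of $\partial_e^kw$. The uniform bounds depend on $w$ and $e$ only through that norm.*

**Proof.** The function $\partial_e^kw$ is $C^\beta$ and $\psi$ is even, so Taylor's formula gives the first condition. Integration by parts gives
$$M_n\partial_e^kw(\omega)=(-\tau)^{-k}\int\psi^{(k)}(\sigma)\,w(\omega+\tau\sigma e)\,d\sigma .\tag{4.2}$$
This function is $C^2$ in all directions. Its $i$th derivative, $i=1,2$, is obtained by replacing $w$ with $\nabla^iw\in C^{2+\beta-i}$.

If $k\le2+\beta-i$, that derivative is $O(1)$, as we see by reversing the integration by parts. Otherwise, subtract from $\nabla^iw$ its Taylor polynomial at $\omega$ of degree $\lfloor2+\beta-i\rfloor<k$. This polynomial integrates to zero against $\psi^{(k)}$, and what remains is $O_*(\tau^{2+\beta-i-k})$. These bounds give the other two conditions. $\square$

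**Lemma 4.2.** *For small $r$, the function $W_{N+1}$ has a regularization $\widetilde W_n$ on $\mathcal D_r$ such that*
$$\widetilde W_n(0,\cdot)=0,\qquad\mathcal T\widetilde W_n=V_{N+1}+O_*(\tau^\beta).$$

**Proof.** For each $\xi$ take $e=\zeta/\|\zeta\|$. A derivative $\partial_\zeta^kW_j$ occurring in (3.4) for $l=N+1$ has $j\le N$ and $k\le N+2-j$. It is therefore a power of $\|\zeta\|$ times a function of the form treated in Lemma 4.1.

Apply $M_n$ to each of these derivatives, including the one in the exponent, and call the resulting integral $\widetilde V_n$. The new integrand is a regularization of the old one, with constants at most $Ce^{C\|\xi\|}$. By H1 and dominated convergence, $\widetilde V_n$ is a regularization of $V_{N+1}$.

If $s\ge3$, put $v_n=v$. This function has bounded derivatives up to order two, and $\mathcal Tv_n=0$.

If $s<3$, so that $N=0$ and $\beta<1$, put
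$$v_n=\int\xi\,\exp(M_n\partial_\zeta W_0)\,\mu(d\xi).$$
We claim that
$$v_n-v=O(\tau),\qquad\nabla v_n=O(1),\qquad\nabla^2v_n=O(\tau^{-1}),\qquad\mathcal Tv_n=O(\tau).\tag{4.3}$$
The first three bounds follow from (3.2), (4.2) and the boundedness of $\nabla^2W_0$. For the fourth, write $p_\sigma=p(\omega+\tau\sigma e)$. By (3.1) and (4.2),
$$\mathcal T(M_n\partial_eW_0)(\omega)=-\tau^{-1}\int\psi'(\sigma)\,[\Lambda(p_\sigma)-p_\sigma(v(\omega))]\,d\sigma .$$
The map $\phi\mapsto\Lambda(\phi)-\phi(v(\omega))$ is stationary at $p(\omega)$, and $p_\sigma-p(\omega)=O(\tau)$. So the bracket is a constant plus $O(\tau^2)$. Since $\int\psi'=0$, this proves (4.3).

In both cases define
$$\gamma^n_\sigma(\omega)=(\sigma,\ x+(t-\sigma)v_n(\omega)),\qquad\widetilde W_n(\omega)=\int_0^t\widetilde V_n(\gamma_\sigma^n(\omega))\,d\sigma .$$
Because $v(t,0)=0$, this is well defined on a sufficiently small $\mathcal D_r$.

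For $s\ge3$, the chain rule shows directly that $\widetilde W_n$ is a regularization of $W_{N+1}$. For $s<3$ there are two extra terms. One is of size $\|\nabla\widetilde V_n\|\,\|v_n-v\|=O_*(\tau^\beta)$ and occurs in $\widetilde W_n-W_{N+1}$. The other is of size $\|\nabla\widetilde V_n\|\,\|\nabla^2v_n\|=O_*(\tau^{\beta-2})$ and occurs in $\nabla^2\widetilde W_n$. Both are admissible.

Finally,
$$\mathcal T\widetilde W_n=\widetilde V_n+\int_0^tD\widetilde V_n(\gamma^n_\sigma)\big[v_n-v+(t-\sigma)\mathcal Tv_n\big]d\sigma .$$
The integral vanishes for $s\ge3$. For $s<3$ it is $O_*(\tau^\beta)$ by (4.3). $\square$

## 5. The remainder

Choose $\varepsilon>0$ such that Lemma 4.2 holds on $\mathcal D_{4\varepsilon}$, and put
$$U_n=\sum_{j=0}^N\hbar^jW_j+\hbar^{N+1}\widetilde W_n .$$
Then $U_n(0,\cdot)=\Phi$. For $\omega\in\mathcal D_\varepsilon$ with $t\ge\hbar$, define
$$q_n(\omega,\xi)=\mathbf 1_{\{\|\xi\|<2\varepsilon n\}}\,e^{n[U_n(\omega+\hbar\zeta)-U_n(\omega)]},\qquad\rho_n(\omega)=\int q_n(\omega,\xi)\,\mu(d\xi).$$

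**Lemma 5.1.** *We have $q_n\le Ce^{C\|\xi\|}$ and*
$$\rho_n=1+O_*(n^{-s/2}),\qquad\int\xi\,q_n(\omega,\xi)\,\mu(d\xi)=v(\omega)+O(\tau).$$

**Proof.** Since $\hbar\nabla\widetilde W_n=O(\tau)$, the $U_n$ are uniformly Lipschitz. This gives the bound on $q_n$.

Expand $W_j$ to order $N+2-j$, and $\widetilde W_n$ to first order. The exponent in $q_n$ becomes $\partial_\zeta W_0+Y_n$, where $|Y_n|\le C\|\zeta\|$ and
$$Y_n=\sum_{\substack{j\le N,\ k\ge1\\2\le j+k\le N+2}}\frac{\hbar^{j+k-1}}{k!}\partial_\zeta^kW_j+\hbar^{N+1}\partial_\zeta\widetilde W_n+R_n .$$
We claim that $R_n=O_*(\hbar^{N+1}\tau^\beta)$ for each $\xi$, with uniform constant $C\|\zeta\|^{N+3}$.

The contribution of $\widetilde W_n$ to $R_n$ is $\hbar^{N+2}O_*(\tau^{\beta-2})\|\zeta\|^2$, which has this form. The contribution of $W_j$ is at most $\hbar^{N+1}\|\zeta\|^{N+2-j}$ times the oscillation of $\nabla^{N+2-j}W_j$ on the segment from $\omega$ to $\omega+\hbar\zeta$. If $\beta>0$, that oscillation is at most $C(\hbar\|\zeta\|)^{\min(\beta,1)}$, and $\hbar^{\min(\beta,1)}=o(\tau^\beta)$. If $\beta=0$, it is bounded, and by continuity it tends to $0$ along convergent sequences of points. This proves the claim.

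In particular, $|Y_n|\le C\tau\|\zeta\|^{N+3}$. Together with (3.2), this gives the assertion about the mean.

Now expand $e^{Y_n}$ to order $N+1$. Keep the terms of (3.3) through $\hbar^{N+1}$, with $\widetilde W_n$ in place of $W_{N+1}$. The discarded terms are bounded by
$$Ce^{C\|\xi\|}\big(|R_n|+\hbar^{N+2}(1+\|\nabla\widetilde W_n\|)^2\big).$$
By (4.1), H1 and dominated convergence, their integral against $\mu_p$ is $O_*(\hbar^{N+1}\tau^\beta)$. Removing the cutoff on $\xi$ from the retained terms costs less than any power of $\hbar$. Hence
$$\rho_n=1+\sum_{l=1}^N\hbar^l(V_l-\mathcal TW_l)+\hbar^{N+1}(V_{N+1}-\mathcal T\widetilde W_n)+O_*(\hbar^{N+1}\tau^\beta).$$
Lemmas 3.1 and 4.2 complete the proof, since $\hbar^{N+1}\tau^\beta=n^{-s/2}$. $\square$

**Proof of Proposition 2.2.** Take $c,\varepsilon'$ from Lemma 2.3. Decrease $\varepsilon'$ so that, for $x\in B_{\varepsilon'}$,
$$W_0(1,x)>-c/2,\qquad\|x\|+\|v(1,x)\|<\varepsilon/2 .$$
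Put $x_k=x+S_k/n$ and $\omega_k=(1-k/n,x_k)$, and let $\theta$ be the first $k$ with $\|x_k\|\ge\varepsilon$.

Define a new law $\widetilde P$ as follows. For $k<\min(\theta,n)$, the conditional law of $X_{k+1}$ given the past is $q_n(\omega_k,\xi)\mu(d\xi)/\rho_n(\omega_k)$. For other $k$ it is $\mu$. On $\{\theta>n\}$ the first $n$ increments have norm less than $2\varepsilon n$, and the exponents in $\prod_kq_n(\omega_k,X_{k+1})$ telescope. This gives the exact identity
$$E[e^{n\Phi(x_n)};\theta>n]=e^{nU_n(1,x)}\,\widetilde E\Big[\prod_{k<n}\rho_n(\omega_k);\ \theta>n\Big].\tag{5.1}$$

By Lemma 5.1, for $k\le\min(\theta,n)$,
$$x_k=x+\hbar\sum_{i<k}v(\omega_i)+\hbar\sum_{i\le k}(X_i-\widetilde E[X_i|\mathcal F_{i-1}])+O(\tau).$$
The points $\bar x_k=x+k\hbar\,v(1,x)$ satisfy this recursion without its last two terms, because $v$ is constant along $\gamma$. Since $v$ is Lipschitz, Gronwall's inequality and Lemma 2.4 give, uniformly in $x$,
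$$\widetilde P\Big(\max_{k\le\min(\theta,n)}\|x_k-\bar x_k\|>\eta\Big)=O(n^{-q})\qquad\text{for all }\eta,q>0.\tag{5.2}$$
As $\|\bar x_k\|<\varepsilon/2$, it follows that $\widetilde P(\theta\le n)=O(n^{-q})$. By Lemma 5.1, the logarithm of the last factor in (5.1) is therefore $O(n^{1-s/2})$.

Suppose that $s$ is an integer, and let the starting point run through a convergent sequence in $B_{\varepsilon'}$. The points $(1-k/n,\bar x_k)$ then stay in a compact set $\mathcal C\subset\mathcal D_\varepsilon$. Given $\eta'>0$, there is $\eta>0$ such that, for large $n$,
$$|\log\rho_n|\le\eta'n^{-s/2}$$
within distance $\eta$ of $\mathcal C$. Otherwise a convergent sequence of points would contradict Lemma 5.1. By (5.2), the logarithm of the last factor in (5.1) is then $o(n^{1-s/2})$.

By Lemma 4.2,
$$nU_n(1,x)=\sum_{j=0}^{N+1}n^{1-j}W_j(1,x)+O_*(n^{1-s/2}).$$
Lemma 2.3 and the bound $W_0(1,x)>-c/2$ show that the event $\{\theta\le n\}$ contributes an exponentially small relative error. The proposition follows with $w_j=W_j(1,\cdot)$. Its remaining assertions are contained in (3.1) and Lemma 3.1. $\square$

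## 6. The coefficients

Taking $x=0$ gives the expansion in Theorem 1.1 with $b_j=W_{j+1}(1,0)$. It remains to prove (1.1).

The map $\chi$ fixes the axis $x=0$. By induction in (3.5), the derivatives of $W_l$ of order at most $2N+2-2l$ on this axis depend on $\Phi$ only through $\Psi_2,\dots,\Psi_{2N+2}$. The construction of Section 3 is local and does not use H2. We may therefore replace $\Phi$ by its Taylor polynomial.

Apply that construction to $u\Phi$, where $u$ is near $[0,1]$. This is possible because $I-tu\hat A$ is invertible for $t,u\in[0,1]$. The resulting functions $W_l^u(t,x)$ are jointly analytic in $(u,t,x)$.

For $t=k\hbar$ with $k\in\mathbf N$, and arbitrary $\hbar>0$, consider the formal power series in $u$
$$\mathcal W(t,x)=\hbar\log E[\exp(u\Phi(x+\hbar S_k)/\hbar)].$$
Up to normalization, its coefficients are the cumulants of $\Phi(x+\hbar S_k)$. We compute them by the formula of Leonov and Shiryaev [12]. It states that a joint cumulant of products is the sum, over the partitions of all factors that connect the products, of the product of the cumulants of the blocks.

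Expand $\Phi$ at $x$. A block of size $i\ge2$ contributes $k\hbar^i\kappa_i=t\hbar^{i-1}\kappa_i$, and a block of size one contributes zero. Hence
$$\mathcal W(t,x)=\sum_G\frac{u^{\bullet(G)}\,t^{\circ(G)}\,\hbar^{\ell(G)}}{|\operatorname{Aut}G|}\,w_x(G).\tag{6.1}$$
Here $G$ runs over connected bipartite graphs with $\bullet(G)\ge1$ black vertices and $\circ(G)$ white vertices, the white ones of degree at least two. The number $\ell(G)$ is the number of edges minus the number of vertices plus one. The weight $w_x(G)$ contracts $D^i\Phi(x)$ at the black vertices with $\kappa_i$ at the white ones.

Each coefficient of $u$ in (6.1) is a polynomial in $(t,x,\hbar)$. Conditioning on $X_1$ gives
$$\int e^{[\mathcal W(\omega+\hbar\zeta)-\mathcal W(\omega)]/\hbar}\mu(d\xi)=1$$
for $t\in\hbar\mathbf N$, and hence for all $t$ by polynomiality. The coefficients of $\hbar^l$ in $\mathcal W$ therefore satisfy, as formal series in $u$, the equations
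$$\partial_tW_0=\Lambda(DW_0),\qquad\partial_tW_l=v\cdot DW_l+V_l,$$
with the same initial values as the $W_l^u$.

These equations have only one formal solution without constant term in $u$. Indeed, $\Lambda$ vanishes to second order at $0$ and $v=O(u)$. So the $t$-derivative of each coefficient of $W_l$ is determined by lower coefficients of $W_l$ and by the $W_j$ with $j<l$. Consequently the Taylor series of $W_l^u(1,0)$ at $u=0$ is
$$\sum_{\ell(G)=l}\frac{u^{\bullet(G)}\,w_0(G)}{|\operatorname{Aut}G|}.\tag{6.2}$$
Since $\Phi(0)=0$ and $D\Phi(0)=0$, only graphs with all degrees at least two contribute.

For $l=1$ these graphs are cycles. The cycle with $i$ black vertices has $2i$ automorphisms. Its weight is $E\Psi_2(X_1,X_1)$ for $i=1$ and $\operatorname{tr}A^i$ for $i\ge2$. For small $u$, the sum (6.2) is thus
$$\tfrac u2E\Psi_2(X_1,X_1)-\tfrac12\log\det{}_2(I-uA).$$

For $l\ge2$, each graph arises from a unique $G'\in\mathcal G_{l-1}$ by subdividing the edges with alternating chains of vertices of degree two. Its automorphism group is the stabilizer in $\operatorname{Aut}G'$ of the list of chain lengths. By the orbit–stabilizer formula, we may sum over $G'$ with the factor $1/|\operatorname{Aut}G'|$, and then independently over the length of each chain.

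For small $u$ the chain sums converge absolutely. With $T_u=\sum_{i\ge0}(u\hat A)^i$, they equal
$$E[T_uX_1\otimes X_1],\qquad T_u,\qquad u\Psi_2(T_u\cdot,\cdot)$$
on black–black, black–white and white–white edges respectively. The first and third are symmetric, as reversal of the chains shows, so edges need no orientation.

All these expressions continue analytically along $[0,1]$, with $T_u=(I-u\hat A)^{-1}$, and so does $W^u_l(1,0)$. Setting $u=1$ gives (1.1) and completes the proof of Theorem 1.1. $\square$

## 7. The degenerate case

We return to general $\mu$ and $\Phi$ satisfying H1–H3. For $x\in K$ write $A_x,\hat A_x,J_x$ for the operators of Section 2, and put $\mathcal N_x=\ker(I-\hat A_x)$. Their factorization shows that $J_x$ maps $\ker(I-A_x)$ bijectively onto $\mathcal N_x$.

**Lemma 7.1.** *There is a bounded linear map $L:B\to\mathbf R^d$ that is injective on $K$ and on every $\mathcal N_x$, $x\in K$.*

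**Proof.** The map $\mathcal E(y)=y-m(D\Phi(y))$ is $C^1$ near $K$ and vanishes on $K$. For $x\in K$, its derivative $I-\hat A_x$ is a Fredholm operator. So there are a bounded linear map $L_x$ into some Euclidean space and $c_x>0$ such that
$$\|D\mathcal E(x)y\|+|L_xy|\ge2c_x\|y\|\qquad(y\in B).$$
Take an open ball about $x$ on which $\|D\mathcal E-D\mathcal E(x)\|\le c_x$. There the pair $(\mathcal E,L_x)$ is injective and has injective derivative. Thus $L_x$ is injective on the part of $K$ in this ball, and on $\mathcal N_{x'}$ for every $x'$ in that part.

Cover $K$ by finitely many such balls. The pairs of points of $K$ that lie in no common ball form a compact set disjoint from the diagonal. By the Hahn–Banach theorem and compactness, finitely many functionals separate all these pairs. Let $L$ consist of these functionals and the chosen maps $L_x$. $\square$

**Proof of Theorem 1.2.** Put
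$$\widetilde\Phi(x,z)=\Phi(x)-\tfrac12|Lx-z|^2,\qquad Z_n(z)=E^\mu[e^{n\widetilde\Phi(S_n/n,z)}].$$
Integration in $z$ gives the exact identity
$$Z_n=\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathbf R^d}Z_n(z)\,dz.\tag{7.1}$$

Fix $x\in K$ and $z_0=Lx$. Since $L$ is injective on $K$, the point $x$ is the only maximizer of $\widetilde\Phi(\cdot,z_0)-h$. The tilted measure $\nu$ is unchanged, and $A_x$ is replaced by
$$A'=A_x-(LJ_x)^*(LJ_x).$$
If $A'f=f$, then $\langle(I-A_x)f,f\rangle+|LJ_xf|^2=0$. Hence $f\in\ker(I-A_x)$ and $LJ_xf=0$, so $f=0$ by Lemma 7.1. The maximizer is therefore nondegenerate.

Apply Proposition 2.2 on $B\times\mathbf R^d$, with the measure $\mu\otimes\delta_{z_0}$, the function $\widetilde\Phi$ and the starting point $(0,z-z_0)$. For $z$ near $z_0$ we obtain
$$\log Z_n(z)=\sum_{j=0}^{N+1}n^{1-j}g_j(z)+O_*(n^{1-s/2}),\tag{7.2}$$
where the $g_j$ have the stated regularity. The remainder is $o(n^{-N})$, so the $g_j$ are uniquely determined. They agree on overlaps and do not depend on $s$. By compactness, (7.2) holds uniformly on a bounded neighborhood $\mathcal V$ of $LK$. Varadhan's lemma identifies $g_0$. Its defining supremum is attained, so $g_0\le\lambda$, with equality exactly on $LK$.

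It remains to discard the complement of $\mathcal V$ in (7.1). Let $Y$ be an independent standard normal vector in $\mathbf R^d$, and choose $\delta>0$ such that $\mathcal V$ contains the $2\delta$-neighborhood of $LK$. The discarded part equals
$$E^\mu\big[e^{n\Phi(S_n/n)};\ LS_n/n+Y/\sqrt n\notin\mathcal V\big].$$
It is at most
$$E^\mu\big[e^{n\Phi(S_n/n)};\ \operatorname{dist}(LS_n/n,LK)\ge\delta\big]+Z_n\,P(|Y|\ge\delta\sqrt n).$$
By (2.1), this is $O(e^{-cn})Z_n$. Inserting (7.2) into (7.1) proves the theorem. $\square$

**Proof of Corollary 1.3.** Apply Theorem 1.2 with $s$ arbitrarily large. Insert a smooth cutoff equal to one near $LK$, at an exponentially small cost, and expand $\exp(\sum_{j\ge2}n^{1-j}g_j)$ in powers of $1/n$. The problem is reduced to the integrals
$$\int e^{-nf(z)}a(z)\,dz,\qquad f=\lambda-g_0\ge0,\quad a\in C_c^\infty(\mathcal V).\tag{7.3}$$

(i) We use a standard consequence of resolution of singularities [2, Chapter 7]. If $f\ge0$ is real-analytic on an open subset of $\mathbf R^d$ and has compact zero set, then (7.3) has a complete expansion in the functions $n^{-i/q}(\log n)^k$, where $i\ge0$ and $0\le k\le d-1$. The integer $q$ depends only on $f$ near its zero set.

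This gives the stated expansion. For $z_0\in LK$ we have $g_0(z)\ge\lambda-\frac12|z-z_0|^2$. Theorem 1.2 then gives $\liminf e^{-n\lambda}Z_n>0$, so the coefficients do not all vanish.

(ii) Since $\mathcal E$ vanishes on $K$, the tangent space of $K$ at $x$ lies in $\mathcal N_x$. By Lemma 7.1, $L$ embeds $K$ in $\mathbf R^d$. By Proposition 2.2, near $z_0=Lx$,
$$\nabla g_0(z)=Ly(z)-z,\qquad y=m\big(D\Phi(y)-L^*(Ly-z)\big),\qquad y(z_0)=x.$$
Let $\eta\in\ker\nabla^2g_0(z_0)$ and put $\dot y=Dy(z_0)\eta$. Differentiating the first relation gives $\eta=L\dot y$. Differentiating the second then gives $\dot y=\hat A_x\dot y$. Thus $\ker\nabla^2g_0(z_0)\subset L\mathcal N_x$, a space of dimension $k$.

It follows that the Hessian of $f$ is positive definite in the directions normal to $LK$. The classical Laplace method in these $d-k$ directions expands (7.3) in the powers $n^{-(d-k)/2-j}$, $j\ge0$. The leading coefficient is positive for the leading amplitude $e^{g_1}$. Multiplying by $(n/2\pi)^{d/2}$ completes the proof. $\square$
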